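# Twirled products of quantum states: a short proof from covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aniello associated with a square integrable projective representation a family of "twirled" products on the trace class. He proved that they give covariant, state-preserving Banach algebras, which are commutative when the group is abelian. We give a short proof of his theorem in full generality. One change of variables gives covariance, and both algebraic laws follow from it. No two integrals over the group are interchanged, and no Fourier transform is computed. Commutativity is a special case of a more general fact: for an irreducible projective representation of an abelian group, every bounded bilinear product that is covariant in each variable is commutative.

## 1. The theorem

Let $G$ be a unimodular, locally compact, second countable group. Let $U,V$ be weakly Borel projective unitary representations of $G$ on a separable complex Hilbert space $\mathcal H\ne0$. Inner products are linear in the second variable. We write $\mathcal T$ for the trace class and $M(G)$ for the complex Borel measures on $G$, with the total variation norm. For a bounded operator $T$, put

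$$
\alpha_gT=U_gTU_g^*,\qquad \beta_gT=V_gTV_g^*.
$$

The phases cancel, so $\alpha$ and $\beta$ are actions of $G$. They preserve products, adjoints, positivity, the trace and the trace norm.

Assume that $U$ is irreducible and square integrable. As in [1], normalize Haar measure so that the classical orthogonality relation [6, 9] reads

$$
\int_G|\langle a,U_xb\rangle|^2\,dx=\|a\|^2\|b\|^2\qquad(a,b\in\mathcal H). \tag{1}
$$

For completeness, (1) is proved in the appendix.

Given $F\in\mathcal T$ and $\nu\in M(G)$, the *twirled product* of $A,B\in\mathcal T$ is

$$
A\circ_{F,\nu}B=\int_G\operatorname{tr}(A\,\alpha_xF)\left(\int_G\beta_{xh}B\,d\nu(h)\right)dx, \tag{2}
$$

where the integrals are Bochner integrals in $\mathcal T$. We write $A\circ B$ when $F$ and $\nu$ are fixed. Let $\nu^g$ and $\nu_g$ be the images of $\nu$ under $h\mapsto gh$ and $h\mapsto hg^{-1}$, respectively. Let $\delta$ be the point mass at the identity $e$.

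**Theorem** (Aniello [1, §4]). *The expression (2) is well defined and linear in each of $A,B,F,\nu$. It has the following properties.*

**(a) Norm and trace.**

$$
\|A\circ B\|_1\le\|\nu\|\,\|F\|_1\|A\|_1\|B\|_1,\qquad
\operatorname{tr}(A\circ B)=\nu(G)\operatorname{tr}F\,\operatorname{tr}A\,\operatorname{tr}B.
$$

**(b) Adjoints and positivity.** *We have $(A\circ_{F,\nu}B)^*=A^*\circ_{F^*,\bar\nu}B^*$. If $A,B,F,\nu$ are positive, so is $A\circ B$.*

**(c) Covariance, invariance and equivariance.** *For every $g\in G$,*

$$
\begin{aligned}
(\alpha_gA)\circ_{F,\nu}B&=\beta_g(A\circ_{F,\nu}B),\\
A\circ_{\alpha_gF,\nu^g}B&=A\circ_{F,\nu}B,\\
A\circ_{\alpha_gF,\delta}B&=A\circ_{F,\delta}(\beta_{g^{-1}}B),\\
A\circ_{F,\nu_g}B&=A\circ_{F,\nu}(\beta_{g^{-1}}B).
\end{aligned}
$$

**(d) Associativity.** *If $V=U$, the product is associative.*

**(e) Commutativity.** *If $V=U$ and $G$ is abelian, the product is commutative.*

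This contains both main theorems of [1], namely Theorem 5 on twirled algebras and Theorem 6 on twirled stochastic products. Indeed, the trace is multiplicative if $\nu(G)\operatorname{tr}F=1$, and adjoints are preserved if $F=F^*$ and $\nu$ is real. If $V=U$ and $\|\nu\|\|F\|_1\le1$, then $(\mathcal T,\circ)$ is a Banach algebra.

If moreover $F$ is a density operator and $\nu$ is a probability measure, then (a) and (b) show that the product of two density operators is a density operator. By bilinearity, this product is affine in each variable. It is therefore an associative *stochastic product* with the symmetries (c), and it is commutative when $G$ is abelian.

## 2. Previous proofs and what is new

The substantial assertions are (d) and (e). I know of three earlier approaches.

1. **Direct calculation.** Aniello [1] proves associativity by expanding both bracketings as fourfold integrals, checking joint integrability and rearranging. For commutativity he inserts an auxiliary integral and reorders a threefold integral. That reordering is justified in [1] by positivity. However, the integrand is the trace of a product of four positive operators and need not be real, so a further integrability argument is needed.

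2. **Operator convolutions.** In Werner's quantum harmonic analysis [13], associativity of (2) follows from two compatibility identities for convolutions of functions and operators. Halvdansson [11] proves these for general locally compact groups. Commutativity corresponds to Werner's identity for the convolution of three operators, as noted in [1, §6]. Wendt [12, Theorem 3.9] has recently extended that identity to commuting ergodic actions on semifinite von Neumann algebras, which covers the present case. He proves that an auxiliary function of two group variables is integrable, and then integrates it in both orders.

3. **Symbols.** For the Weyl representation, Werner's convolution theorems give the characteristic function of $A\circ B$ explicitly, and both laws can be read off. See [1, §6], and see [2] for symbols on abelian groups.

The contribution of this note is a proof that needs none of these calculations.

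For (d), we observe that left multiplication is an average of the maps $\alpha_g$, while right multiplication commutes with every $\alpha_g$. Left and right multiplications therefore commute, and this is associativity.

For (e), we prove the following statement. It involves neither formula (2), nor a topology on the group, nor square integrability.

**Proposition.** *Let $U$ be an irreducible projective unitary representation of an abstract abelian group $G$ on $\mathcal H$. Suppose that a bounded bilinear map $\circ:\mathcal T\times\mathcal T\to\mathcal T$ satisfies*

$$
(\alpha_gA)\circ B=\alpha_g(A\circ B)=A\circ(\alpha_gB) \tag{3}
$$

*for all $g,A,B$. Then it is commutative and associative.*

The proposition rests on a known consequence of Schur's lemma, which is used to diagonalize Weyl-covariant linear maps [7, §2]; see also [4, Lemma 18] and [8, §2]. We apply it in each variable. The test functionals are those of the symbol approach, but we never need to evaluate them on a product: it is enough that a bilinear form on a one-dimensional space is symmetric. To my knowledge, the proposition and this derivation of the theorem have not appeared before.

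The lemma in §3.1 and the appendix are known results. They are proved here so that the argument uses no result from the papers above.

## 3. Proof

Besides elementary measure theory and the basic properties of trace class and Hilbert–Schmidt operators, we use the following textbook facts [3, 5].

- Bounded linear maps pass through Bochner integrals.
- Every bounded functional on $\mathcal T$ has the form $A\mapsto\operatorname{tr}(AT)$ for a unique bounded operator $T$.
- *Schur's lemma.* A bounded operator that commutes with an irreducible projective unitary representation is a scalar.
- *Von Neumann's density theorem.* A unital $*$-algebra of bounded operators is weak-$*$ dense in its bicommutant.

The maps $x\mapsto\alpha_xB$ and $x\mapsto\beta_xB$ are bounded Borel maps into the separable space $\mathcal T$. This is immediate for $B$ of rank one, and follows in general by finite-rank approximation. They are therefore Bochner integrable against every complex measure.

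We set

$$
B_\nu=\int_G\beta_hB\,d\nu(h),\qquad
[A,F,B]=\int_G\operatorname{tr}(A\,\alpha_xF)\,\beta_xB\,dx,
$$

so that (2) reads $A\circ_{F,\nu}B=[A,F,B_\nu]$.

### 3.1. Existence, (a) and (b)

**Lemma.** *For $A,F\in\mathcal T$,*

$$
\int_G|\operatorname{tr}(A\,\alpha_xF)|\,dx\le\|A\|_1\|F\|_1,\qquad
\int_G\operatorname{tr}(A\,\alpha_xF)\,dx=\operatorname{tr}A\,\operatorname{tr}F.
$$

*If $A,F\ge0$, then $\operatorname{tr}(A\,\alpha_xF)\ge0$.*

*Proof.* Let $(e_j)$ be an orthonormal basis of $\mathcal H$. For Hilbert–Schmidt operators $X,Y$, monotone convergence and (1) give

$$
\int_G\|XU_xY\|_2^2\,dx
=\sum_{j,k}\int_G|\langle X^*e_j,U_xYe_k\rangle|^2\,dx
=\|X\|_2^2\|Y\|_2^2. \tag{4}
$$

By polar decomposition, write $A=X_1^*X_2$ and $F=Y_2Y_1^*$, with $\|X_i\|_2^2=\|A\|_1$ and $\|Y_i\|_2^2=\|F\|_1$. Then

$$
\operatorname{tr}(A\,\alpha_xF)=\langle X_1U_xY_1,\;X_2U_xY_2\rangle_{\mathrm{HS}}.
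$$

Cauchy–Schwarz and (4) give the inequality. If $A,F\ge0$, take $X_1=X_2=A^{1/2}$ and $Y_1=Y_2=F^{1/2}$. The integrand is then nonnegative, and (4) is the claimed identity. The identity extends by bilinearity, since positive operators span $\mathcal T$. ∎

Thus $A\circ B$ is obtained from $B$ by applying the operation $D\mapsto D_m=\int\beta_xD\,dm(x)$ twice: first with $m=\nu$, and then with the complex measure $dm=\operatorname{tr}(A\,\alpha_xF)\,dx$. This operation is linear in $D$ and in $m$, preserves positivity when $m\ge0$, and satisfies

$$
\|D_m\|_1\le\|m\|\|D\|_1,\qquad
\operatorname{tr}D_m=m(G)\operatorname{tr}D,\qquad
(D_m)^*=(D^*)_{\bar m}.
$$

Together with the lemma and the identity $\overline{\operatorname{tr}(A\,\alpha_xF)}=\operatorname{tr}(A^*\alpha_xF^*)$, this proves existence, multilinearity, (a) and (b).

### 3.2. Proof of (c)

Since $G$ is unimodular, the substitution $y=g^{-1}xh$ gives

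$$
[\alpha_gA,\alpha_hF,\beta_hB]
=\int_G\operatorname{tr}(A\,\alpha_{g^{-1}xh}F)\,\beta_{xh}B\,dx
=\beta_g[A,F,B]. \tag{5}
$$

The definitions of $\nu^g$ and $\nu_g$ give

$$
B_{\nu^g}=\beta_g(B_\nu),\qquad B_{\nu_g}=(\beta_{g^{-1}}B)_\nu. \tag{6}
$$

The case $h=e$ of (5), applied to $B_\nu$, is the first identity in (c). The case $g=e$, with $h$ renamed $g$, says that $[A,\alpha_gF,\beta_gD]=[A,F,D]$ for all $D\in\mathcal T$. Taking $D=B_\nu$ gives the second identity, and taking $D=\beta_{g^{-1}}B$ gives the third. The fourth is immediate from (6).

### 3.3. Proof of (d)

Let $V=U$, so that $\beta=\alpha$. Any bounded linear map $R:\mathcal T\to\mathcal T$ that commutes with every $\alpha_g$ passes through the two integrals in (2) and through $\alpha_{xh}$. Hence

$$
R(A\circ B)=A\circ R(B). \tag{7}
$$

By (a) and the first identity in (c), $R(D)=D\circ C$ is such a map for each $C\in\mathcal T$. For this choice, (7) reads

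$$
(A\circ B)\circ C=A\circ(B\circ C).
$$

### 3.4. Proof of (e)

If $G$ is abelian, we may also take $R=\alpha_g$ in (7). Together with the first identity in (c), this gives (3). It remains to prove the proposition.

*Proof of the proposition.* Fix $x\in G$ and consider the nonzero functional $\ell(A)=\operatorname{tr}(AU_x)$. Since $G$ is abelian, $U_gU_x$ and $U_xU_g$ differ by a phase. Thus $\alpha_gU_x=\chi(g)U_x$ with $|\chi(g)|=1$.

Fix $B$, and let $T$ be the bounded operator such that $\ell(A\circ B)=\operatorname{tr}(AT)$ for all $A$. By (3),

$$
\operatorname{tr}(A\,\alpha_gT)
=\ell\big((\alpha_{g^{-1}}A)\circ B\big)
=\operatorname{tr}\big((A\circ B)\,\alpha_gU_x\big)
=\chi(g)\operatorname{tr}(AT).
$$

So $\alpha_gT=\chi(g)T$. Hence $TU_x^*$ is fixed by every $\alpha_g$, and Schur's lemma shows that $T$ is a multiple of $U_x$.

It follows that $\ell(A\circ B)=0$ whenever $\ell(A)=0$. Since (3) is symmetric in the two variables, the same holds whenever $\ell(B)=0$. The bilinear form $\ell(A\circ B)$ therefore descends to the one-dimensional space $\mathcal T/\ker\ell$. That is, for some constant $\lambda$ depending on $x$,

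$$
\ell(A\circ B)=\lambda\,\ell(A)\,\ell(B)\qquad(A,B\in\mathcal T).
$$

Let $D$ be either $A\circ B-B\circ A$ or $(A\circ B)\circ C-A\circ(B\circ C)$. The last formula gives $\operatorname{tr}(DU_x)=0$, and $x$ was arbitrary. The linear span of the $U_x$ is a unital $*$-algebra with scalar commutant, so it is weak-$*$ dense in the bounded operators. Hence $D=0$. ∎

This completes the proof of the theorem.

## Appendix: the orthogonality relation

We recall the standard graph-norm argument; compare [6, 10]. Put

$$
Q(a,b)=\int_G|\langle a,U_xb\rangle|^2\,dx\in[0,\infty].
$$

We need square integrability only in its weakest form, namely that $Q(a,b)<\infty$ for one pair of nonzero vectors.

Fix a unit vector $b$. Give $\mathcal D=\{a:Q(a,b)<\infty\}$ the norm

$$
\|a\|_{\mathcal D}^2=\|a\|^2+Q(a,b).
$$

By Fatou's lemma, $\mathcal D$ is complete, so it is a Hilbert space. By left invariance of Haar measure, each $U_g$ restricts to a unitary operator on $\mathcal D$. The inclusion $J:\mathcal D\to\mathcal H$ is a bounded intertwiner, so $JJ^*=\kappa I$ by Schur's lemma.

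If $\mathcal D\neq0$, then $\kappa>0$ and $J$ is onto. Since $J$ is also injective, $J^*J=\kappa I$. Thus $Q(a,b)=\kappa^{-1}-1$ for every unit vector $a$. If $\mathcal D=0$, then $Q(a,b)=\infty$ for every unit vector $a$. In both cases $Q(a,b)$ does not depend on the unit vector $a$.

Since $G$ is unimodular, the substitution $x\mapsto x^{-1}$ gives $Q(a,b)=Q(b,a)$. Hence $Q$ takes a single value $c$ on pairs of unit vectors. This value is finite by square integrability. It is nonzero because $\sum_jQ(e_j,b)=\int_G dx>0$. Dividing Haar measure by $c$ gives (1). ∎

## References

1. P. Aniello, *A class of stochastic products on the convex set of quantum states*, J. Phys. A **52** (2019), 305302; arXiv:1903.11369. Numbering refers to the arXiv text.
2. P. Aniello, *Twirled products and group-covariant symbols*, Lecture Notes in Computer Science **14071** (2023), 507–515.
3. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, 2nd ed., Springer, 1987, §§2.3–2.4.
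4. L. Dammeier and R. F. Werner, *Quantum-classical hybrid systems and their quasifree transformations*, Quantum **7** (2023), 1068.
5. J. Diestel and J. J. Uhl, *Vector Measures*, American Mathematical Society, 1977, Chapter II.
6. M. Duflo and C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. **21** (1976), 209–243.
7. M. Fukuda and A. S. Holevo, *On Weyl-covariant channels*, arXiv:quant-ph/0510148.
8. R. Fulsche and N. Galke, *Quantum harmonic analysis on locally compact abelian groups*, arXiv:2308.02078.
9. R. Godement, *Sur les relations d'orthogonalité de V. Bargmann, I, II*, C. R. Acad. Sci. Paris **225** (1947), 521–523, 657–659.
10. A. Grossmann, J. Morlet and T. Paul, *Transforms associated to square integrable group representations. I*, J. Math. Phys. **26** (1985), 2473–2479.
11. S. Halvdansson, *Quantum harmonic analysis on locally compact groups*, J. Funct. Anal. **285** (2023), 110096; arXiv:2210.08314.
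12. H. Wendt, *Associativity of operator convolutions for group actions on von Neumann algebras*, arXiv:2608.28445 (2026).
13. R. F. Werner, *Quantum harmonic analysis on phase space*, J. Math. Phys. **25** (1984), 1404–1411.
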